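\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HII}{HII}
\DeclareMathOperator{\Lie}{Lie}
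\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fdeg}{fdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Formal degrees in Bernstein blocks,\\
and principal series in every residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
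Let $\mathcal G$ be a connected reductive group over a non-archimedean local field $F$. For an arbitrary Bernstein block of $\mathcal G(F)$, we relate formal degrees to Jeffrey--Kirwan residues of the Harish-Chandra $\mu$-function, without using a type. We deduce that, if the local Langlands correspondence of the block comes from Hecke algebras, then the formal degree conjecture holds on the whole block up to one explicit constant, which depends only on the supercuspidal support. We show that this constant is $1$ for the principal series of every quasi-split group over every $F$, and for non-singular depth-zero blocks under the usual tameness assumptions. In both cases we also prove the conjecture of Hiraga, Ichino and Ikeda on Plancherel densities.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, whose residue field has $q$ elements and characteristic $p$, and let $G=\mathcal G(F)$ for a connected reductive $F$-group $\mathcal G$. In this paper we reduce the formal degree conjecture for the discrete series in a Bernstein block of $G$ to a statement about the supercuspidal support. This extends work of Ricci, who proved the conjecture for principal series of split groups \cite{Ri1} and then of quasi-split groups \cite{Ri2}, the latter under the standing assumption $p\neq2,3$.

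Denote by $A_G$ the maximal split central torus of $G$, and fix an additive character $\psi$ of $F$ of order $0$. For a discrete $L$-parameter $\varphi$, let $S^\sharp_\varphi$ be its centralizer in $(G/A_G)^\vee$, a finite group. Let $\Ad$ be the adjoint representation of ${}^LG$ on $\fg^\vee/\Lie Z(G^\vee)^{W_F}$. If $\pi$ is a discrete series with enhanced parameter $(\varphi_\pi,\rho_\pi)$, we put
$$\HII(\pi)=\frac{\dim\rho_\pi}{|S^\sharp_{\varphi_\pi}|}\,|\gamma(0,\Ad\circ\varphi_\pi,\psi)|.$$
With the measures fixed in Section \ref{TraceSec}, Hiraga, Ichino and Ikeda predict the following.

\begin{conjecture}[{\cite[Conjectures 1.4 and 1.5]{HII}}]\label{Conj}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Every irreducible discrete series $\pi$ of $G$ has formal degree $\fdeg(\pi)=\HII(\pi)$.
\item Let $\delta$ be an irreducible discrete series of a Levi subgroup $L$. The Plancherel density of $G$ at the representation induced from $\delta$ is
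$\HII(\delta)\,|\gamma(0,(\fg^\vee/\mathfrak l^\vee)\circ\varphi_\delta,\psi)|$.
\end{enumerate}
\end{conjecture}

\begin{theorem}\label{ThmA}
Both parts of Conjecture \ref{Conj} hold for the following representations.
\begin{enumerate}[\upshape(a)]
\item The principal series of any quasi-split group over any non-archimedean local field, with the correspondence of Solleveld \cite{So3}.
\item The non-singular depth-zero representations, with the correspondence of Solleveld and Xu \cite{SX}, if $F$ has characteristic $0$, $\mathcal G$ splits over a tame extension, and $p$ is odd and prime to the order of the absolute Weyl group.
\end{enumerate}
\end{theorem}

Both cases come from a theorem about a general block $\fs=[M,\sigma]_G$. Here $P=MN$ is a parabolic subgroup and $\sigma$ is a unitary supercuspidal representation of $M$. Let $\mu$ be the Harish-Chandra $\mu$-function on the unramified twists of $\sigma$. Its counterpart on the Galois side is
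$$\mu^\vee(\sigma)=\gamma(0,\fn^\vee\circ\varphi_\sigma,\psi)\,\gamma(0,\bar\fn^\vee\circ\varphi_\sigma,\bar\psi).$$
We say that a correspondence for $\fs$ is \emph{of Hecke type} if it is obtained from the supercuspidal level by the method of Aubert, Moussaoui and Solleveld \cite{AMS2,AMS3}. Definition \ref{HeckeType} makes this precise, and it involves no measures.

\begin{theorem}\label{ThmB}
Let $F$, $\mathcal G$ and $\fs=[M,\sigma]_G$ be arbitrary, and suppose that $\fs$ has a correspondence of Hecke type. Then $\mu/\mu^\vee$ is a positive constant $c_\fs$, and every irreducible discrete series $\pi$ in $\fs$ satisfies
$$\frac{\fdeg(\pi)}{\HII(\pi)}=c_\fs\,\frac{\fdeg(\sigma)}{\HII(\sigma)}.$$
If a type for $[M,\sigma]_M$ has a $G$-cover with underlying group $K$, then
$$c_\fs=\frac{\vol(K\cap M)}{\vol(K)}\,q^{-\dim N-\Sw(\fn^\vee\circ\varphi_\sigma)},$$
where $\Sw$ is the Swan conductor.
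\end{theorem}

In Theorem \ref{ThmB} the group need not be quasi-split, $P$ need not be maximal, and neither $\sigma$ nor $\pi$ needs to be generic. The equality $c_\fs=1$ is Langlands' conjecture on Plancherel measures for $\sigma$; compare the Plancherel compatibility of \cite{HSX}. We do not prove it for all blocks, nor do we prove the supercuspidal case of Conjecture \ref{Conj} in general.

Part (i) of the conjecture is known for unipotent representations \cite{FOS} and for regular and non-singular supercuspidal representations \cite{Sch,Oh}. For classical groups see \cite{BP} and its references, for $\mathrm G_2$ see \cite{Ta}, and for function fields see \cite{AK}. Theorem \ref{ThmA} overlaps with these results for particular groups. The closest predecessor of Theorem \ref{ThmB} is the work of Wang \cite{Wan}, who compared the formal degree of a generic discrete series with that of its supercuspidal support on a maximal Levi subgroup.

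The restriction on $p$ in \cite{Ri2} enters through the construction of a type, which serves to carry the Plancherel measure over to a Hecke algebra. We work instead with Bernstein's progenerator, which always exists. The functional $f\mapsto f(1)$ induces a trace on its endomorphism algebra, and we write this trace as a contour integral (Theorem \ref{TraceThm}). This is a version of formulas of Heiermann \cite{He1} and Opdam \cite{Op}, and we prove it directly. The idea of extracting formal degrees from such integrals by residues goes back to Heckman and Opdam \cite{HO}, and to Heiermann \cite{He2} for general $p$-adic groups. We identify the relevant residue with a Jeffrey--Kirwan residue (Theorem \ref{ResThm}).

This residue is local, so it only sees a graded Hecke algebra. As in \cite{Ri1,Ri2}, we then compare with unipotent representations of a second group and use the theorem of Feng, Opdam and Solleveld \cite{FOS}. We only need the two graded Hecke algebras to agree, and this can always be arranged with an inner form of a split adjoint group.

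Section \ref{GradedSec} treats residues and graded Hecke algebras, and Section \ref{TraceSec} contains the harmonic analysis. We connect the two in Section \ref{ParamSec}. The $\gamma$-factors and $c_\fs$ are computed in Section \ref{GammaSec}, and the two theorems are proved in Section \ref{FDSec}.

\section{Residues and graded Hecke algebras}\label{GradedSec}

In this section we formulate an identity between residues and characters of a geometric graded Hecke algebra, and we reduce it to simply connected groups. Its proof is completed in Section \ref{FDSec}.

\subsection{Jeffrey--Kirwan residues}

Let $\fa$ be a real vector space of dimension $n\geq1$ with a Lebesgue measure $d\nu$, and put $\ft=\fa\otimes\C$. Let $\Delta\subset\fa^*$ be a finite subset of an open half-space. We call $\eta\in\fa^*$ \emph{generic} if it lies in no proper subspace spanned by elements of $\Delta$.

For $\nu\in\ft$ put $z_\beta=\beta-\beta(\nu)$, and consider the meromorphic germs at $\nu$ with poles on the hyperplanes $z_\beta=0$, $\beta\in\Delta$. By partial fractions, they are sums of germs
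$$f\,z_{\beta_1}^{-m_1}\cdots z_{\beta_r}^{-m_r},\qquad f\text{ holomorphic},\quad m_i\geq1,\quad \beta_1,\dots,\beta_r\text{ linearly independent}.$$
For generic $\eta$ there is a unique linear form $\Res^\eta_\nu$ on these germs, the Jeffrey--Kirwan residue \cite{BV}, with the following values. It kills the displayed germ unless $r=n$ and $\eta\in\sum\R_{>0}\beta_i$. In that case it gives $|\det(\beta_1,\dots,\beta_n)|^{-1}$ times the Taylor coefficient of $\prod z_{\beta_i}^{m_i-1}$ in $f$. The value on a germ does not change if we enlarge $\Delta$, or rescale $\eta$ or the elements of $\Delta$ by positive numbers.

Let $Y\subset\fa^*$ be a lattice containing $\Delta$ and $\eta$. The functions $\theta_x(\nu)=q^{\langle x,\nu\rangle}$, $x\in Y$, identify a quotient of $\ft$ with the torus $\TT=\Hom(Y,\C^\times)$. A \emph{binomial in direction $x\neq0$} is a function $1-c\theta_x$ with $c\in\C^\times$. The next lemma is a form of the residue formula of Szenes and Vergne \cite{SV}.

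\begin{lemma}\label{SVLemma}
Let $f$ be a rational function on $\TT$ whose denominator is a product of binomials with directions in $\Delta$. Let $\nu_0\in\fa$ satisfy $\beta(\nu_0)\gg0$ for all $\beta\in\Delta$. Then, for all large $k$,
$$(2\pi)^{-n}\int_{\{\nu\in\TT:\ \operatorname{Re}\nu=\nu_0\}}\theta_\eta^kf\;d\operatorname{Im}\nu=\sum_{t\in\TT}\Res^\eta_t(\theta^k_\eta f).$$
The nonzero terms occur in a finite set which depends only on the denominator of $f$.
\end{lemma}

\begin{proof}
A point $t$ can contribute only if the directions of the binomials vanishing at $t$ span $\fa^*$. This gives the last claim.

We claim that $f$ is a linear combination of fractions $\theta_x\prod_{i=1}^r(1-c_i\theta_{\beta_i})^{-m_i}$ with the $\beta_i$ linearly independent. Consider the finitely many such products which are formed from the binomials of $f$ and have at most as many factors as its denominator. Whether $f$ lies in the $\C[Y]$-module they generate can be tested in the completed local rings of $\TT$. There every binomial is a unit or a unit times some $z_\beta$, so the claim follows from partial fractions for linear forms.

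Hence we may assume that $f$ is such a fraction. On the contour it expands in the monomials $\theta_{x-\sum k_i\beta_i}$ with $k_i\geq0$. If $r<n$ or $\eta\notin\sum\R_{>0}\beta_i$, then $\theta_{-k\eta}$ is not among them for large $k$, and both sides vanish. Otherwise we sum over the fibres of the isogeny $(\theta_{\beta_1},\dots,\theta_{\beta_n}):\TT\to(\C^\times)^n$. For large $k$, the function $\theta_{k\eta+x}$ becomes zero or a monomial with positive exponents. Cauchy's theorem in each variable finishes the proof.
\end{proof}

\subsection{Geometric graded Hecke algebras}\label{GeomSub}

We follow \cite{Lu1,Lu3} and \cite[\S4]{AMS2}. Let $\sG$ be a complex reductive group, possibly disconnected, with Lie algebra $\fg$. For a nilpotent $y\in\fg$, let $\iota_y:\SL_2(\C)\to\sG$ be a Jacobson--Morozov homomorphism and put $s_y=d\iota_y(\operatorname{diag}(\frac12,-\frac12))$.

Let $(\sM,v,\varrho)$ be a cuspidal quasi-support. Thus $\sM=Z_\sG(\sT)$ with $\sT=Z(\sM^\circ)^\circ$, the element $v\in\fm$ is distinguished nilpotent, and $\varrho$ is an irreducible representation of $\pi_0(Z_\sM(v))$ whose restriction to $\pi_0(Z_{\sM^\circ}(v))$ is a sum of cuspidal representations. Fix a parabolic subgroup $\sP^\circ$ of $\sG^\circ$ with Levi factor $\sM^\circ$, and put $\sP=\sM\sP^\circ$. We take $\fa=X_*(\sT)\otimes\R$ and write $S=\C[\ft]$.

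The indivisible weights of $\sT$ on $\fg/\fm$ form a root system $R$, with Weyl group $W^\circ$ and with positive roots $R^+$ given by $\sP^\circ$. By \cite[\S\S2.8--2.13]{Lu1}, for each $\alpha\in R$ there is a number $k_\alpha\geq1$ such that one of the following holds:
\begin{itemize}
\item $\fg_{2\alpha}=0$, and the Jordan blocks of $\ad v$ on $\fg_\alpha$ have sizes $1,3,\dots,2k_\alpha-1$;
\item $\dim\fg_{2\alpha}=1$, and the Jordan blocks of $\ad v$ on $\fg_\alpha$ have sizes $2,4,\dots,2k_\alpha-1$.
\end{itemize}

\begin{lemma}\label{PhiLemma}
As rational functions of $\nu\in\ft$,
$$\Phi(\nu):=\prod_{\alpha\in R^+}\frac{\alpha(\nu)^2}{\alpha(\nu)^2-k_\alpha^2}=\frac{\det(\ad(\nu+s_v)\mid\fg/\fm)}{\det(1-\ad(\nu+s_v)\mid\fg/\fm)}.$$
\end{lemma}

\begin{proof}
For $2j\in\mathbb Z_{\geq0}$ we have
\begin{equation}\label{Telescope}
\prod_{i=-j}^{j}\frac{z+i}{1-z-i}=(-1)^{2j+1}\frac{z+j}{z-j-1}.
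\end{equation}
So a block of size $2j+1$ in $\fg_\alpha$ and its dual in $\fg_{-\alpha}$ together contribute $(\alpha^2-j^2)/(\alpha^2-(j+1)^2)$. In both cases above, the product over $\fg_{\pm\alpha}\oplus\fg_{\pm2\alpha}$ telescopes to $\alpha^2/(\alpha^2-k_\alpha^2)$.
\end{proof}

Let $W=W^\circ\rtimes\Gamma$ be the stabilizer of the quasi-support in $N_\sG(\sM)/\sM$, where $\Gamma$ preserves $R^+$. It acts faithfully on $\ft$. We denote by $\HH=S\otimes\C[W,\natural]$ the twisted graded Hecke algebra of \cite{AMS2}, specialized at $\mathbf r=-\frac12$. Its cross relations are
$$N_{s_\alpha}f-s_\alpha(f)N_{s_\alpha}=-k_\alpha\,\frac{f-s_\alpha(f)}{\alpha},\qquad N_\gamma f=\gamma(f)N_\gamma,$$
for $f\in S$, $\alpha$ simple and $\gamma\in\Gamma$. We have $\HH=\bigoplus_{\gamma}\HH^\circ N_\gamma$ with $\HH^\circ=S\otimes\C[W^\circ]$. We write $h^\circ$ for the component of $h\in\HH$ in $\HH^\circ$.

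Products of the $N_\gamma$ and of the elements $\alpha N_{s_\alpha}+k_\alpha$ give a basis $(T_w)_{w\in W}$ of $\C(\ft)\otimes_S\HH$ with $T_1=1$ and $T_wf=w(f)T_w$. Let $\kappa(h)\in\C(\ft)$ be the coefficient of $T_1$ in $h$. Its poles lie on root hyperplanes, and $\kappa(h)=\kappa(h^\circ)$. An $S$-bimodule map from $\HH$ to a field containing $S$ kills every $T_w$ with $w\neq1$. Therefore
\begin{equation}\label{KappaUnique}
\kappa\text{ is the only such map which sends }1\text{ to }1.
\end{equation}

Let $E_y$ be the standard module $E_{y,-s_y,-1/2}$ of \cite{AMS2}. It is a specialization of the equivariant homology of a subvariety $\mathcal P_y\subset\sG/\sP$, with coefficients in the local system given by $\varrho$. Put
$$Z_y=Z_\sG(\iota_y),\qquad Z_v=Z_\sM(\iota_v).$$
We use the following results of \cite{Lu3} and \cite[\S\S3--4]{AMS2}. There is a decomposition $E_y=\bigoplus_\rho\rho\otimes E_{y,\rho}$ over the irreducible representations of $\pi_0(Z_y)$. The nonzero $E_{y,\rho}$ are irreducible, and they determine $(y,\rho)$ up to conjugacy. Finally,
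\begin{equation}\label{Weights}
\text{every $S$-weight $\nu$ of $E_y$ lies in $\fa$, and $\nu+s_v$ is $\sG$-conjugate to $s_y$.}
\end{equation}

\subsection{The residue identity and disconnected groups}

Suppose that $\sG^\circ$ is semisimple and $n\geq1$. Let $\Omega$ be the set of $\nu\in\fa$ such that $\nu+s_v$ is conjugate to $s_y$ for some distinguished $y$. It is finite and $W$-stable.

For a representation $V$ of $\SL_2(\C)$ without invariants, let $g(V)=\prod j/(j+1)$, with one factor for each irreducible summand of dimension $2j+1$. We put $g_v=g(\fm/\ft)$, using $\iota_v$. For distinguished $y$ we put $g_y=g(\fg)$, using $\iota_y$; the group $Z_y$ is then finite. The group $Z_v$ has identity component $\sT$, and we set
$$\vol(Z_v)=|\pi_0(Z_v)|\cdot\vol(\fa/X_*(\sT)).$$

Take $\Delta=-R^+$, and choose a $\sG^\circ$-invariant form $(\,,)$ on $\fg$ which is positive definite on the real span of the coroots. For $\nu\in\Omega$, choose a rational generic $\eta_\nu\in\fa^*$ near $(\nu,\cdot)$. Define
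$$\mathcal R(h)=\sum_{\nu\in\Omega}\Res_\nu^{\eta_\nu}(\kappa(h)\Phi),\qquad h\in\HH.$$
We say that the \emph{residue identity} holds if, for each such form and all $\eta_\nu$ close enough to $(\nu,\cdot)$,
\begin{equation}\label{RI}
\frac{g_v\dim\varrho}{\vol(Z_v)}\;\mathcal R(h)=\sum_y\frac{g_y}{|Z_y|}\tr(h\mid E_y)\qquad\text{for all }h\in\HH.
\end{equation}
Here $y$ runs over the distinguished nilpotent $\sG$-orbits. The left side does not depend on $d\nu$.

\begin{lemma}\label{Disconnected}
If the residue identity holds for all connected and simply connected $\sG$, then it holds for all $\sG$.
\end{lemma}

\begin{proof}
An isogeny of connected groups changes neither $\HH$ nor $E_y$, and it multiplies $\vol(Z_v)$ and $|Z_y|$ by its degree. So the identity holds for connected groups.

In general, restrict the local system given by $\varrho$ on the $\sM$-orbit of $v$ to $\sM^\circ=\sM\cap\sG^\circ$. It splits into cuspidal pairs $(v_i,\varrho_i)$, which we list with multiplicity. The $v_i$ are conjugate under $\sM$, which centralizes $\sT$. Hence all the triples $(\sM^\circ,v_i,\varrho_i)$ give the same $\HH^\circ$, $\Phi$, $\Omega$ and $g_v$. Denote their standard modules by $E^i_y$. Counting the $\sM^\circ$-orbits in the $\sM$-orbit of $v$ gives
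\begin{equation}\label{Count}
\sum_i\frac{\dim\varrho_i}{\vol(Z_{\sM^\circ}(\iota_{v_i}))}=|\pi_0(\sM)|\,\frac{\dim\varrho}{\vol(Z_v)}.
\end{equation}
The components of $\sG/\sP$ are indexed by $\sG/\sG^\circ\sM$. Intersecting them with $\mathcal P_y$, we get
$$E_y|_{\HH^\circ}=\bigoplus_{x\in\sG/\sG^\circ\sM}\ \bigoplus_iE^i_{\Ad(x^{-1})y}.$$
The action of $N_\gamma$ lies over right translation on $\sG/\sP$, so for $\gamma\neq1$ it fixes no index $x$. Thus $\tr(h\mid E_y)=\tr(h^\circ\mid E_y)$. Passing from $\sG$-orbits to $\sG^\circ$-orbits, we find that the right side of \eqref{RI} is
$$\frac1{|\pi_0(\sG)|}\sum_{y\bmod\sG^\circ}\frac{g_y\tr(h^\circ\mid E_y)}{|Z_{\sG^\circ}(\iota_y)|}
=\frac1{|\pi_0(\sM)|}\sum_i\sum_{y\bmod\sG^\circ}\frac{g_y\tr(h^\circ\mid E^i_y)}{|Z_{\sG^\circ}(\iota_y)|}.$$
Now apply the connected case to each $i$, and use \eqref{Count} and $\kappa(h)=\kappa(h^\circ)$.
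\end{proof}

\section{Traces for Bernstein blocks}\label{TraceSec}

We turn to $p$-adic groups. Nothing in this section depends on a Langlands correspondence.

We use the Haar measures of the correction to \cite{HII}. That is, we identify $\mathcal G$ over a separable closure with a Chevalley group, pull back a generator of the invariant top forms over $\mathbb Z$, and take its absolute value using the self-dual measure for $\psi$. We do the same for Levi subgroups, tori and unipotent radicals. These measures are compatible with the open cells $NM\bar N$. Formal degrees are taken with respect to the measure on $G/A_G$.

Let $Q$ be a parabolic subgroup with Levi factor $L$, and write $I_Q^G$ for normalized induction. For an irreducible representation $\delta$ of $L$, the $\mu$-function is defined by means of the standard intertwining operators:
$$J_{Q|\bar Q}(\delta)J_{\bar Q|Q}(\delta)=\mu(\delta)^{-1}.$$
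With our measures, the Plancherel formula \cite[Th\'eor\`eme VIII.1.1]{Wal} reads
\begin{equation}\label{Plancherel}
f(1)=\sum_{(L,\mathcal O)}\frac1{|W_{\mathcal O}|}\int_{\mathcal O}\tr I_Q^G(\delta)(f)\,\fdeg(\delta)\,\mu(\delta)\,d\delta,\qquad f\in C_c^\infty(G).
\end{equation}
Here $\mathcal O$ is an orbit of discrete series of $L$ under unitary unramified twists, the pairs $(L,\mathcal O)$ are taken up to conjugacy, and $W_{\mathcal O}$ is the stabilizer of $\mathcal O$ in $N_G(L)/L$. The measure $d\delta$ is locally the pullback, by the central character, of the measure dual to that of $A_L$. By the \emph{Plancherel density} we mean $\fdeg(\delta)\mu(\delta)$.

\subsection{The trace on the endomorphisms of a progenerator}

Fix $\fs=[M,\sigma]_G$ with $\sigma$ unitary. Let $M^1$ be the common kernel of the unramified characters of $M$. We view $X=M/M^1$ as a lattice in $\fa_M=X_*(A_M)\otimes\R$, in such a way that $q^{\langle m,\xi\rangle}=|\xi(m)|$ for rational characters $\xi$. Let $\cX=\Hom(X,\C^\times)$, with maximal compact subgroup $\cX_u$. For $\nu\in\fa_M^*\otimes\C$ we write $\chi_\nu(x)=q^{\langle x,\nu\rangle}$. We fix any Weyl-invariant inner product. The reduced roots of $A_M$ in $P$ form a set $\Sigma(P)$, and $x_\alpha$ denotes the primitive element of $X$ on the ray through the coroot $\alpha^\vee$.

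Let $\cA=\C[X]$, with basis $(\theta_x)$. Let $\sigma_\cA=\sigma\otimes\cA$, where $m$ acts by $\sigma(m)\otimes\theta_m$. By Bernstein's second adjointness,
$$\Pi_P=I_P^G(\sigma_\cA)$$
is a finitely generated projective generator of $\Rep(G)^\fs$. Its endomorphism algebra $\cH_P$ contains $\cA$. The \emph{weights} of a finite length representation $\pi$ are the $\cA$-weights of the right $\cH_P$-module $\Hom_G(\Pi_P,\pi)$. They are the $\chi\in\cX$ such that $\sigma\chi$ occurs in the Jacquet module of $\pi$ for $\bar P$. We write $\tr(h\mid\pi)$ for the trace of $h\in\cH_P$ on this module.

Let $\cW$ be the finite group of transformations $\chi\mapsto\chi'\cdot w(\chi)$ of $\cX$, where $w\in N_G(M)/M$ and $w\sigma\cong\sigma\chi'$. The algebra $\cH_P$ is finite and torsion-free over its centre $\cA^\cW$, and by \cite[\S5]{So1}
$$\C(\cX)\otimes_\cA\cH_P=\bigoplus_{w\in\cW}\C(\cX)T_w,\qquad T_1=1,\quad T_wf=w(f)T_w.$$
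We again write $\kappa(h)$ for the coefficient of $T_1$. It is characterized as in \eqref{KappaUnique}. For generic $\chi$, the geometric lemma shows that the weights of $I_P^G(\sigma\chi)$ are the $w\chi$, each with multiplicity one. The $T_w$ with $w\neq1$ permute them freely, so
\begin{equation}\label{GenericTrace}
\tr(h\mid I_P^G(\sigma\chi))=\sum_{w\in\cW}\kappa(h)(w\chi).
\end{equation}

\begin{lemma}\label{Poles}
The functions $\kappa(h)$, $h\in\cH_P$, have a common denominator which is a product of binomials in the directions $x_\alpha$.
\end{lemma}

\begin{proof}
For $b\in\cA$, the map $h\mapsto hb-w(b)h$ preserves $\cH_P$ and multiplies the coefficient of $T_{w'}$ by $w'(b)-w(b)$. Applying one such map for each $w\neq1$, we find that
$$\kappa(h)\prod_{w\neq1}(b_w-w(b_w))\in\cH_P\cap\C(\cX)\qquad\text{for all }b_w\in\cA.$$
This intersection is integral over $\cA$, hence equal to $\cA$. So each polar divisor of $\kappa(h)$ is fixed pointwise by some $w\neq1$. The linear part of $w$ is then a nontrivial element of $N_G(M)/M$ which fixes a hyperplane. That group acts freely on the chambers, so the hyperplane is the kernel of a coroot. Hence the divisor has the form $\theta_{x_\alpha}=c$. A common denominator exists because $\cH_P$ is finite over $\cA$.
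\end{proof}

Let $\Pi$ be any finitely generated projective representation. Realize it as a direct summand of $C_c^\infty(G/K)^r$, with $K$ compact open. An endomorphism $h$ of $\Pi$, extended by zero, is right convolution by a matrix $(h_{ij})$ of $K$-bi-invariant functions. Put $f_h=\sum h_{ii}$ and
$$\tau(h)=f_h(1).$$
This is the Hattori--Stallings trace. It is independent of the choices, and $\tau(jj')=\tau(j'j)$ for maps $j,j'$ in opposite directions between two such representations. The trace of $h$ on $\Hom_G(\Pi,\pi)$ is $\tr\pi(f_h)$. Hence \eqref{Plancherel} expresses $\tau(h)$ as the integral of $\tr(h\mid\pi)$ against the Plancherel measure.

\begin{lemma}\label{Vanishing}
Let $a\in A_M\setminus M^1$ satisfy $|\alpha(a)|\geq1$ for all $\alpha\in\Sigma(P)$. For each $h\in\cH_P$ we have $\tau(\theta_a^kh)=0$ for all large $k$.
\end{lemma}

\begin{proof}
Let $f_i\in\Pi_P$ be the projection of the $i$-th standard generator of $C_c^\infty(G/K)^r$. Let $\lambda_i$ be evaluation of the $i$-th coordinate at $1$. Then $\tau(\theta_a^kh)=\sum_i\lambda_i(\theta_a^khf_i)$. Each $\lambda_i$ is smooth, and all its matrix coefficients have compact support. It suffices to show that $\lambda(\theta_a^kf)=0$ for large $k$, for any such $\lambda$ and any $f\in\Pi_P$.

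Choose a special maximal compact subgroup $K_0$ in good position relative to $M$, so that $G=PK_0$. Choose a Moy--Prasad subgroup $K'$, normal in $K_0$, which fixes $\lambda$ and $f$. It has an Iwahori factorization $K'=K'_NK'_MK'_{\bar N}$, and $aK'_{\bar N}a^{-1}\subset K'_{\bar N}$. After decomposing $f$ and translating by $K_0$, we may assume that $f$ is supported on $PK'$.

The $K'$-average of $a^k\cdot f$ is then supported on $PK'$ too. Its value at $1$ is a positive multiple of $\sigma_\cA(a^k)f(1)$, so it is a nonzero multiple of $\theta_a^kf$. Thus $\lambda(\theta_a^kf)$ is a multiple of $\lambda(a^k\cdot f)$. This vanishes for large $k$, since $a^k$ leaves every compact set.
\end{proof}

We also need the shape of the tempered weights. Consider the finitely many orbits $(L,\mathcal O)$ in \eqref{Plancherel} that belong to $\fs$. Each $I_Q^G(\delta)$ has at most $|\cW|$ weights, counted with multiplicity. By the geometric lemma, as $\delta$ runs through $\mathcal O$ these weights fill out finitely many sets
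\begin{equation}\label{Cosets}
t_i\cdot\{\text{unitary unramified characters of }L_i\}|_M,\qquad |t_i|=1\text{ on }A_{L_i},
\end{equation}
where $L_i\supset M$ is conjugate to $L$.

\begin{theorem}\label{TraceThm}
Let $\nu_P\in\fa_M^*$ satisfy $\langle x_\alpha,\nu_P\rangle\ll0$ for all $\alpha\in\Sigma(P)$. Let $d\chi$ be the measure which is locally $d\delta$. For all $h\in\cH_P$,
$$\tau(h)=\fdeg(\sigma)\int_{\chi_{\nu_P}\cX_u}\kappa(h)(\chi)\,\mu(\sigma\chi)\,d\chi.$$
\end{theorem}

\begin{proof}
Let $D_P(h)$ be the difference of the two sides. Define a linear form $\ell_{P,h}$ on $\cA$ by $\ell_{P,h}(b)=D_P(bh)$. The algebra $\cA$ acts on such forms, with $b\,\ell_{P,h}=\ell_{P,bh}$. We let $P$ vary over the parabolic subgroups with Levi factor $M$. Recall that $\mu=\prod_{\alpha\in\Sigma(P)}\mu_\alpha$, where $\mu_\alpha$ is a rational function of $\theta_{x_\alpha}$ \cite[\S IV.3]{Wal}.

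\medskip\noindent\textbf{Step 1: $\ell_{P,h}$ is killed by a product of binomials.}
For $L\neq M$, the sets \eqref{Cosets} lie in cosets of proper subtori. So there is a product of binomials $d$ which annihilates all the corresponding modules and clears the denominators of $\kappa(\cH_P)\mu$. Only the orbit of $\sigma$ contributes to $\tau(dh)$. By \eqref{GenericTrace} and the $\cW$-invariance of $\mu$,
$$\tau(dh)=\fdeg(\sigma)\int_{\cX_u}d(\chi)\,\kappa(h)(\chi)\,\mu(\sigma\chi)\,d\chi.$$
The integrand is regular, so the contour can be moved. Hence $D_P(dh)=0$ for every $h$.

\medskip\noindent\textbf{Step 2: for $a$ as in Lemma \ref{Vanishing}, $\ell_{P,h}(\theta_a^k)=0$ for large $k$.}
Only the integral remains to be treated. Choose $\nu'$ in the open negative chamber with $\langle a,\nu'\rangle<0$, and move $\nu_P$ to $\nu_P+s\nu'$ with $s\to\infty$. No pole is crossed, and $\kappa(h)\mu$ grows at most like a fixed exponential in $s$. So the integral vanishes for large $k$.

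\medskip\noindent\textbf{Step 3: crossing a wall.}
Let $P'$ be adjacent to $P$ along $\alpha$. We claim that there are $h'\in\cH_{P'}$ and a nonzero Laurent polynomial $b$ in $\theta_{x_\alpha}$ with $\ell_{P',h'}=b\,\ell_{P,h}$.

Clearing denominators in the standard intertwining operators \cite[\S IV.1]{Wal} gives $\cA$-linear maps $j:\Pi_P\to\Pi_{P'}$ and $j':\Pi_{P'}\to\Pi_P$. The composition $b=j'j$ is a nonzero Laurent polynomial in $\theta_{x_\alpha}$. After multiplying $j'$ by another one, we may assume that $b\,\kappa(h)\mu$ has no poles in direction $x_\alpha$. Put $h'=jhj'$. Then $\tau(\theta_xh')=\tau(\theta_xbh)$ by the trace property. Since $j$ is invertible over $\C(\cX)$, we also have $\kappa(h')=b\,\kappa(h)$. Finally, $\nu_P$ can be moved to $\nu_{P'}$ while staying far from all the other walls. This proves the claim.

\medskip\noindent\textbf{Step 4: conclusion.}
For a linear form $\ell\neq0$, let $\Lambda(\ell)$ be the group of $x\in X$ such that $\ell$ is an eigenvector of $\theta_x$. If a nonzero Laurent polynomial in $\theta_x$ kills $\ell$, then some nonzero $\ell'\in\cA\ell$ has $\Lambda(\ell')\supset\Lambda(\ell)+\mathbb Zx$.

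Suppose that not all $\ell_{P,h}$ vanish. Choose a nonzero one for which $\Lambda=\Lambda(\ell_{P,h})$ has maximal rank, and let $V=\R\Lambda$. Step 1 gives $V\neq0$. If $x_\alpha\notin V$, then by maximality no nonzero Laurent polynomial in $\theta_{x_\alpha}$ kills $\ell_{P,h}$. So Step 3 carries us across the wall of $\alpha$ to a nonzero form with the same $V$, which is still an eigenvector for $\Lambda$.

Let $C\subset\fa_M$ be the open cone defined by $\alpha>0$ for those $\alpha\in\Sigma(P)$ with $x_\alpha\in V$. Repeating the argument, we reach every $P'$ whose positive chamber lies in $C$. The roots defining $C$ vanish on $V^\perp$, so $C$ meets $V$. Hence there is an $a\in A_M$ whose image is a nonzero element of $\Lambda\cap C$. It lies in the closure of a chamber inside $C$, say that of $P'$. We obtain a nonzero form $\ell_{P',h'}$ and a constant $c\neq0$ with $\ell_{P',h'}(\theta_a^kb)=c^k\ell_{P',h'}(b)$ for all $b$ and $k$. This contradicts Step 2.
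\end{proof}

\subsection{Formal degrees as residues}

Assume $M\neq G$. From now on
$$\fa=X^*(A_M/A_G)\otimes\R\subset\fa_M^*,\qquad n=\dim\fa,\qquad\zeta_0=\frac{\log q}{1-q^{-1}},$$
and $d\nu$ gives $X^*(A_M/A_G)$ covolume $1$. We take residues with respect to $\Delta=\{-x_\alpha:\alpha\in\Sigma(P)\}$. Let $e_\nu$ be the projection onto the generalized weight space of $\chi_\nu$.

\begin{theorem}\label{ResThm}
Let $\nu\in\fa$, and suppose that every irreducible tempered representation with supercuspidal support $(M,\sigma\chi_\nu)$ is a discrete series. Let $\eta\in\fa^*$ be rational, generic and close enough to $(\nu,\cdot)$. Then for all $h\in\cH_P$,
$$\sum_{\pi\ \mathrm{discrete}}\fdeg(\pi)\tr(e_\nu h\mid\pi)=\fdeg(\sigma)\,\zeta_0^n\,\Res_\nu^\eta(\kappa(h)\mu).$$
\end{theorem}

\begin{proof}
First we fix the central character. Apply Theorem \ref{TraceThm}, with $\nu_P\in\fa$, to $\theta_ah$ for all $a\in A_G$, and expand the left side by \eqref{Plancherel}. On each side, integration over the fibres gives a continuous function of the unitary unramified characters of $A_G$. The two functions have the same Fourier coefficients, so they are equal. At the trivial character this says
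\begin{equation}\label{Fixed}
\int\tr(h\mid\pi)\,d\pi=\fdeg(\sigma)\int_{\chi_{\nu_P}\cX'_u}\kappa(h)\,\mu\,d\chi.
\end{equation}
On the left we have the Plancherel measure for representations on which $A_G$ acts as on $\sigma$. On the right, $\cX'$ is the subgroup of $\cX$ which is trivial on $A_G$. Its identity component is $\TT=\{\chi_{\nu'}:\nu'\in\ft\}$. The units of $F$ have volume $1-q^{-1}$, so on $\TT$ the measure is $(\zeta_0/2\pi)^n\,d\operatorname{Im}\nu'$.

Put $t=\chi_\nu$. By \eqref{Cosets}, the weights of the non-discrete terms on the left of \eqref{Fixed} fill out finitely many sets $t_i\TT_{i,u}$. Here $\TT_i$ is a subtorus of $\TT$, and $|t_i|=\chi_{\nu_i}$ with $\nu_i$ orthogonal to $\Lie\TT_i$. By hypothesis, $t$ lies in none of these sets.

Let $I$ be the set of $i$ for which $t$ lies in the complex coset $t_i\TT_i$. For $i\in I$, the vector $\nu-\nu_i$ is nonzero and orthogonal to $\nu_i$, so $(\nu,\nu_i)<(\nu,\nu)$. We require $\eta$ to satisfy $\langle\eta,\nu_i\rangle<\langle\eta,\nu\rangle$ for $i\in I$. After rescaling, $\eta$ is the restriction of an element of $X$, which we also call $\eta$. Choose $r>0$ with
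$$q^{\langle\eta,\nu_i\rangle}\leq r<t(\eta)\qquad\text{for all }i\in I.$$

Choose $b\in\cA$ which is $1$ to high order at $t$, and which vanishes to high order on the following closed sets, none of which contains $t$:
\begin{itemize}
\item the cosets $t_i\TT_i$ with $i\notin I$, and the components of $\cX'$ other than $\TT$;
\item the weights different from $t$ of the finitely many discrete series that contribute to \eqref{Fixed};
\item the points different from $t$ in the finite set of Lemma \ref{SVLemma} for $\kappa(h)\mu$.
\end{itemize}
We apply \eqref{Fixed} to $\theta_\eta^kbh$. By Lemma \ref{SVLemma}, for large $k$ the right side is
$$\fdeg(\sigma)\,\zeta_0^n\,\Res_\nu^\eta(\theta_\eta^k\kappa(h)\mu)=t(\eta)^kp_1(k).$$
The discrete part of the left side is
$$\sum_\pi\fdeg(\pi)\tr(\theta_\eta^ke_\nu h\mid\pi)=t(\eta)^kp_2(k).$$
These two formulas define polynomials $p_1,p_2$, and they are valid for all $k\geq0$.

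For a non-discrete term $\pi$, the sequence $a_k=\tr(\theta_\eta^kbh\mid\pi)$ satisfies a monic linear recurrence of order $m=|\cW|$ whose roots have modulus at most $r$. Therefore $|a_k|\leq c\,k^mr^k\max_{j<m}|a_j|$ for $k\geq1$, where $c$ depends only on $m$ and $r$. The initial values $a_j$ are bounded on the compact families in \eqref{Plancherel}. It follows that
$$t(\eta)^k\bigl(p_1(k)-p_2(k)\bigr)=O(k^mr^k).$$
Since $r<t(\eta)$, this forces $p_1=p_2$. The theorem is the equality $p_1(0)=p_2(0)$.
\end{proof}

\begin{example}
Take $G=\mathrm{PGL}_2(F)$ and $\sigma=1$, and use the coordinate $s\mapsto s\alpha$ on $\fa$. Then $\mu=\gamma(2s,1,\psi)\gamma(-2s,1,\bar\psi)$. The only weight of the Steinberg representation is $s=-\frac12$, where the residue of $\mu$ in the variable $-(s+\frac12)$ is $(q-1)/(2\zeta_0(1-q^{-2}))$. Taking $h=1$ gives the formal degree $(q-1)/(2(1-q^{-2}))$, in agreement with Conjecture \ref{Conj}.
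\end{example}

\section{Hecke algebras for $L$-parameters of a Bernstein block}\label{ParamSec}

We now say which correspondences we consider, and we rewrite Theorem \ref{ResThm} on the Galois side. Let $(\varphi_\sigma,\rho_\sigma)$ be a bounded cuspidal enhanced parameter of $M$, in the sense of \cite{AMS1}. Enhancements are defined by means of a finite central extension $\sG$ of
$$\bar\sG=Z_{G^\vee}(\varphi_\sigma(W_F))/Z(G^\vee)^{W_F}.$$
It is trivial in \cite{So3}, it comes from $G^\vee_{\mathrm{sc}}$ in \cite{AMS1,AMS3,So2}, and it comes from a rigid inner twist in \cite{SX}. We allow any of these choices.

Let $\sM\subset\sP\subset\sG$ be the subgroups given by $M^\vee\subset P^\vee$. The restriction of $\varphi_\sigma$ to $\SL_2(\C)$ is some $\iota_v$, and $\rho_\sigma$ determines a cuspidal quasi-support $(\sM,v,\varrho)$ with $\dim\varrho=\dim\rho_\sigma$. Since $\varphi_\sigma$ is discrete, $X_*(\sT)\otimes\R$ is the space $\fa=X^*(A_M/A_G)\otimes\R$, and twisting by $\chi_\nu$ multiplies a parameter by $w\mapsto\|w\|^\nu$. Let $\HH$ be the algebra of Section \ref{GeomSub}. For a nilpotent $y\in\fg$, let $\varphi_y$ be the parameter of $G$ given by $\varphi_\sigma$ on $W_F$ and by $\iota_y$ on $\SL_2(\C)$. It is discrete if and only if $\sG^\circ$ is semisimple and $y$ is distinguished.

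Let $\Rep_\sigma(G)$ be the category of finite length representations on which $A_G$ acts as on $\sigma$, and whose constituents have supercuspidal supports $(M,\sigma\chi_\nu)$ with $\nu\in\fa$. Every discrete series in $\fs$ lies in $\Rep_\sigma(G)$ for a suitable unitary $\sigma$. A finite-dimensional $S$-module $V$ with weights in $\fa$ is an $\cA$-module through $\theta_x\mapsto q^x$. It gives a representation $\sigma_V=\sigma_\cA\otimes_\cA V$ of $M$.

\begin{definition}\label{HeckeType}
A correspondence for $\fs$ is \emph{of Hecke type} if the following hold for every unitary $\sigma$ in the given inertial class of $M$.
\begin{enumerate}[(H1)]
\item The parameter $(\varphi_\sigma,\rho_\sigma)$ is bounded and cuspidal, and it is compatible with unramified twists of $\sigma$.
\item There is a $\C$-linear equivalence $\cF$ from $\Rep_\sigma(G)$ to the finite-dimensional $\HH$-modules with weights in $\fa$, with isomorphisms $\cF(I_P^G(\sigma_V))\cong\HH\otimes_SV$ that are natural in $V$.
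\item An irreducible $\pi\in\Rep_\sigma(G)$ is tempered if and only if $\cF(\pi)$ is some $E_{y,\rho}$. In that case $\varphi_\pi=\varphi_y$ and $\dim\rho_\pi=\dim\rho$, and $\pi$ is a discrete series if and only if $\varphi_y$ is discrete.
\end{enumerate}
\end{definition}

\begin{example}\label{Examples}
The correspondences for unipotent representations \cite{So2}, for principal series \cite[Theorems A and C]{So3} and for non-singular depth-zero representations \cite{SX} are of Hecke type. Each is defined by an equivalence, compatible with parabolic induction, between the finite length objects of the block and the finite-dimensional modules over the affine Hecke algebra of \cite{AMS3}. One composes it with Lusztig's two reduction theorems \cite{Lu2}, which commute with induction from the commutative subalgebra \cite[\S2]{AMS3}. Fixing the action of $A_G$ gives $\cF$. The enhanced parameter of $\pi$ is by definition read off from the parameter of $\cF(\pi)$ in \cite{AMS2}. Property (H3) is then the statement, proved in each of these papers, that tempered representations match bounded parameters and essentially square-integrable representations match discrete parameters.
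\end{example}

\begin{remark}
Some of these references use $\mathbf r=\frac12$ together with the Iwahori--Matsumoto involution, twist by a character of $W$, or dualize the enhancement. This does not affect Definition \ref{HeckeType}, since $\cF$ is not prescribed and only $\dim\rho$ occurs. One may also negate the identification of $X_*(\sT)\otimes\R$ with $\fa$ and replace $\sP$ by its opposite. Our proofs are then unchanged, because $\Phi$ is even and $s_v,s_y$ are conjugate to their negatives.
\end{remark}

\begin{lemma}\label{Groups}
If $\varphi_y$ is discrete, then $|S^\sharp_{\varphi_\sigma}|/|S^\sharp_{\varphi_y}|=\vol(Z_v)/|Z_y|$.
\end{lemma}

\begin{proof}
A homomorphism from $\SL_2(\C)$ lifts uniquely to a finite cover. So $Z_v$ and $Z_y$ are the full preimages of the analogous subgroups of $\bar\sG$, and the right side is the same for all finite central extensions of $\bar\sG$. We compute it for $\sG=Z_{(G/A_G)^\vee}(\varphi_\sigma(W_F))$. Then $Z_y=S^\sharp_{\varphi_y}$, and $Z_v=Z_{(M/A_G)^\vee}(\varphi_\sigma)$ fits into an exact sequence
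$$1\to S^\sharp_{\varphi_\sigma}\to Z_v\to(A_M/A_G)^\vee\to1.$$
The cocharacter lattice of the last torus has covolume $1$, so $\vol(Z_v)=|S^\sharp_{\varphi_\sigma}|$.
\end{proof}

\begin{proposition}\label{Transfer}
Suppose that $M\neq G$ and that $\fs$ has a correspondence of Hecke type.
\begin{enumerate}[\upshape(a)]
\item The function $\mu(\sigma\chi_\nu)/\Phi(\nu)$ is holomorphic and nonzero in a neighbourhood of $\fa$.
\item If $\sG^\circ$ is semisimple and the $\eta_\nu$ are as in Theorem \ref{ResThm}, then for all $h\in\HH$,
$$\sum_{\pi\in\Rep_\sigma(G)\ \mathrm{discrete}}\fdeg(\pi)\tr(h\mid\cF(\pi))=\fdeg(\sigma)\,\zeta_0^n\sum_{\nu\in\Omega}\Res_\nu^{\eta_\nu}(\kappa(h)\mu).$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use Silberger's formula for $\mu_\alpha$ \cite{Si}, recalled in \cite[\S3]{So1}. As a function of the real variable $\langle x_\alpha,\nu\rangle$, either $\mu_\alpha(\sigma\chi_\nu)$ has no zeros or poles, or it has just a double zero at $0$ and two opposite simple poles. The factors of $\Phi$ have the second shape. So it suffices to show that $\mu$ and $\Phi$ have the same polar hyperplanes in $\fa$.

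Let $\nu$ lie in an open chamber. By the Langlands classification and the factorization of the long intertwining operator, $I_P^G(\sigma\chi_\nu)$ is reducible exactly when $\nu$ is a pole of $\mu$. The module $\HH\otimes_S\C_\nu$ has distinct weights, and $(\alpha N_{s_\alpha}+k_\alpha)^2=k_\alpha^2-\alpha^2$. So it is reducible exactly when $\nu$ is a pole of $\Phi$. Now apply (H2).

(b) Let $\nu\in\Omega$. A nilpotent orbit is determined by the conjugacy class of $s_y$. Hence \eqref{Weights}, (H2) and (H3) show that $\nu$ satisfies the hypothesis of Theorem \ref{ResThm}. They also show that all the weights of $\cF(\pi)$ lie in $\Omega$ when $\pi$ is a discrete series.

By (H2) we have natural isomorphisms
$$\Hom_S(V,\cF(\pi))\cong\Hom_G(I_P^G(\sigma_V),\pi)\cong\Hom_\cA(V,\Hom_G(\Pi_P,\pi)).$$
So the $S$-module $\cF(\pi)$ is naturally the sum of the generalized weight spaces of $\Hom_G(\Pi_P,\pi)$ at the $\chi_{\nu'}$ with $\nu'\in\fa$. Let $\widehat\cH$ be the completion of $\cH_P/(\theta_a-1:a\in A_G)$ at the central character $\cW\chi_\nu$. Let $e\in\widehat\cH$ be the idempotent which cuts out these weight spaces. The natural endomorphisms of the functor $V\mapsto Ve$ on finite-dimensional right $\widehat\cH$-modules form the algebra $(e\widehat\cH e)^{\mathrm{op}}$. Thus the action of $\HH$ on the $\cF(\pi)$ is given by an anti-homomorphism $h\mapsto\tilde h$ from $\HH$ to $e\widehat\cH e$, which on $S$ is Taylor expansion.

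By Lemma \ref{Poles}, $\kappa$ extends to a map from $\widehat\cH$ to the fraction field of the formal power series at $\nu$. Both sides of Theorem \ref{ResThm} vanish on a power of the ideal used in the completion, so that theorem holds for $\tilde h$. The map $h\mapsto\kappa(\tilde h)$ is an $S$-bimodule map sending $1$ to $1$. By \eqref{KappaUnique}, $\kappa(\tilde h)=\kappa(h)$. It remains to sum over $\nu\in\Omega$.
\end{proof}

\section{Computations of gamma factors}\label{GammaSec}

We split each $\gamma$-factor into a rational part, which depends only on $\sG$, and a part without real zeros or poles. We use the standard fact that the $\gamma$-factor of a representation $V$ of $W_F\times\SL_2(\C)$ equals that of the $W_F$-representation
\begin{equation}\label{Infinitesimal}
w\mapsto V\bigl(w,\operatorname{diag}(\|w\|^{1/2},\|w\|^{-1/2})\bigr).
\end{equation}

\subsection{The constant of a block}

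\begin{lemma}\label{ULemma}
In the setting of Section \ref{ParamSec}, the function
$$u(\nu)=\frac{\zeta_0^n\,|\gamma(0,\Ad\circ\varphi_\sigma,\psi)|}{g_v}\cdot\frac{\mu^\vee(\sigma\chi_\nu)}{\Phi(\nu)}$$
is $W$-invariant, and it is holomorphic and nonzero in a neighbourhood of $\fa$. If $\varphi_y$ is discrete and $\nu$ is a weight of $E_y$, then
$$g_y\,|u(\nu)|=|\gamma(0,\Ad\circ\varphi_y,\psi)|.$$
If $\varphi_\sigma(W_F)$ acts trivially on $\fg^\vee$, then $u>0$ on $\fa$.
\end{lemma}

\begin{proof}
The function
$$\zeta(z)=\frac{1-z}{z}\,\gamma(z,1,\psi)=\frac{(1-z)(1-q^{-z})}{z\,(1-q^{z-1})}$$
is analytic and positive on $\R$, and $\zeta(0)=\zeta_0$. Let $V$ be a unitary representation of $W_F$, and write $V=V^{W_F}\oplus V'$. For a semisimple endomorphism $s$ commuting with $W_F$, let $V_s$ be the twist of $V$ by $\|\cdot\|^s$. Put
$$U(V,s)=\gamma(0,V'_s,\psi)\prod_e\zeta(e),$$
where $e$ runs over the eigenvalues of $s$ on $V^{W_F}$. This is multiplicative in $V$. It is finite and nonzero when the eigenvalues of $s$ are near the real axis, because the $L$-factor of a nontrivial irreducible unitary representation has no real pole. By construction,
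\begin{equation}\label{Split}
\gamma(z,V_s,\psi)=U(V,s+z)\prod_e\frac{z+e}{1-z-e}.
\end{equation}

Take $V=\fg^\vee/\Lie Z(G^\vee)^{W_F}$, with $W_F$ acting through $\varphi_\sigma$. Then $V^{W_F}=\fg$, and for $s\in\fg$ the number $U(V,\ad s)$ depends only on the $\sG$-orbit of $s$. If $\varphi_y$ is discrete, then \eqref{Telescope}, \eqref{Infinitesimal} and \eqref{Split} give
$$|\gamma(0,\Ad\circ\varphi_y,\psi)|=g_y\,|U(V,\ad s_y)|.$$
Now let $s=\nu+s_v$, and decompose
$$V=\ft\ \oplus\ \fm^\vee/\Lie Z(M^\vee)^{W_F}\ \oplus\ (\fn^\vee\oplus\bar\fn^\vee).$$
The first summand contributes $\zeta_0^n$ to $U(V,\ad s)$. By the same computation as for $y$, the second contributes a constant of modulus $|\gamma(0,\Ad\circ\varphi_\sigma,\psi)|/g_v$. By Lemma \ref{PhiLemma}, the third contributes $\mu^\vee(\sigma\chi_\nu)/\Phi(\nu)$, up to a constant sign coming from $\bar\psi$. So $u(\nu)$ is $U(V,\ad(\nu+s_v))$ times a constant of modulus $1$.

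Elements of $W$ have representatives that fix $s_v$, which gives the invariance. The formula for $|u(\nu)|$ follows from \eqref{Weights}. In the last case of the lemma, $\mu^\vee/\Phi$ is a product of values of $\zeta$.
\end{proof}

\begin{proposition}\label{Constant}
Suppose that $\fs$ has a correspondence of Hecke type.
\begin{enumerate}[\upshape(a)]
\item The quotient $\mu(\sigma\chi)/\mu^\vee(\sigma\chi)$ is a positive constant $c_\fs$.
\item If $(K,\lambda)$ is a $G$-cover of a type $(K_M,\lambda_M)$ for $[M,\sigma]_M$, then
$$c_\fs\,q^{\dim N+\Sw(\fn^\vee\circ\varphi_\sigma)}=\vol(K_M)/\vol(K).$$
\item If $\mathcal G$ splits over a tame extension, $\sigma$ has depth zero and wild inertia acts trivially on $\fn^\vee$, then $c_\fs=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $M\neq G$.

(a) The quotient is a rational function on $\cX$, invariant under the unramified characters of $G$. Applying Proposition \ref{Transfer}(a) and Lemma \ref{ULemma} to all unitary twists of $\sigma$, we see that it has no zeros or poles. So it is a monomial $c\theta_x$. Both $\mu$ and $\mu^\vee$ are nonnegative on $\cX_u$, hence $x=0$ and $c>0$.

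(b) For an irreducible representation $V$ of $W_F$, consider $\gamma(z,V,\psi)\gamma(-z,V^*,\bar\psi)$. If $V$ is ramified, this is the constant $q^{\dim V+\Sw V}$. If $V$ is an unramified character, it tends to $q$ as $|\operatorname{Re}z|\to\infty$. So $\mu^\vee$ tends to $q^{\dim N+\Sw(\fn^\vee\circ\varphi_\sigma)}$ deep in a chamber. Theorem \ref{TraceThm}, applied to $h=1$ for both $G$ and $M$, now gives
$$\tau(\mathrm{id}_{\Pi_P})/\tau(\mathrm{id}_{\sigma_\cA})=c_\fs\,q^{\dim N+\Sw(\fn^\vee\circ\varphi_\sigma)}.$$

Let $\sigma^1$ be an irreducible constituent of $\sigma|_{M^1}$. Both $\sigma|_{M^1}$ and $\ind_{K_M}^{M^1}\lambda_M$ are finite direct sums of $M$-conjugates of $\sigma^1$. Hence $\sigma_\cA$ and $\ind_{K_M}^M\lambda_M$ are both multiples of $\ind_{M^1}^M\sigma^1$. We may therefore compute the ratio above with $\ind_{K_M}^M\lambda_M$ in place of $\sigma_\cA$. By \cite[Theorem 7.9]{BK} and second adjointness,
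$$I_P^G(\ind_{K_M}^M\lambda_M)\cong\ind_K^G\lambda.$$
The identity of $\ind_K^G\lambda$ has trace $\dim\lambda/\vol(K)$, and likewise for $M$. Since $\dim\lambda=\dim\lambda_M$, we get (b).

(c) By \cite{Mo,KY}, there is a cover with $K=K_MG_{x,0+}$, where $x$ is a point in the building of $M$ at which $G$ and $M$ have the same reductive quotient. Let $d$ be the dimension of this quotient. We have $K/G_{x,0+}=K_M/M_{x,0+}$. For a tame group, $\vol(G_{x,0+})=q^{-(\dim G+d)/2}$; see \cite[\S5.1]{DR} for groups that split over an unramified extension, and \cite{Sch} in general. The same formula holds for $M$. So $\vol(K_M)/\vol(K)=q^{\dim N}$, and we apply (b).
\end{proof}

\subsection{Tori and principal series}

For principal series we cannot rely on a cover, so we compute $c_\fs$ in rank one. The first lemma is contained in \cite{HII} in characteristic zero. We recall the argument to show that it applies to every $F$.

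\begin{lemma}\label{Tori}
Every unitary character $\chi$ of a torus $T$ satisfies $\fdeg(\chi)=\HII(\chi)$.
\end{lemma}

\begin{proof}
We have $\fdeg(\chi)=\vol(T/A_T)^{-1}$. Both sides depend only on $T/A_T$, so we may assume that $T$ is anisotropic. Let $L(z)$ and $a$ be the $L$-factor and the Artin conductor of $X^*(T)\otimes\C$. Let $T_0$ be the group of integral points of the connected N\'eron model. For a N\'eron differential, $T_0$ has volume $L(1)^{-1}$. The base change conductor of $T$ is $a/2$ in every characteristic \cite{CY}, so for our measure $\vol(T_0)=q^{-a/2}L(1)^{-1}$.

The Kottwitz homomorphism identifies $T/T_0$ with the kernel of $1-\Fr$ on $X_*(T)_{I_F}$. The cokernel is dual to $S^\sharp=(T^\vee)^{W_F}$, and the ratio of the two orders is $L(0)$. Therefore
$$\vol(T)=q^{-a/2}\,\frac{L(0)}{L(1)}\,|S^\sharp|=\HII(\chi)^{-1}.\qedhere$$
\end{proof}

\begin{proposition}\label{RankOne}
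Let $\mathcal G$ be quasi-split and let $M=T$ be a minimal Levi subgroup. Then $\mu(\chi)=\mu^\vee(\chi)$ for all characters $\chi$ of $T$.
\end{proposition}

\begin{proof}
Both sides are products over the reduced positive roots. Each factor can be computed in a simply connected group of rank one, which is a restriction of scalars of $\SL_2$ or $\SU_3$ along a separable extension $F'/F$. Under restriction of scalars, our measures become those attached to $\psi\circ\Tr_{F'/F}$. The same holds for $\mu^\vee$, by inductivity and because the Langlands constants for $\psi$ and $\bar\psi$ are inverse to each other. Replacing $\psi$ by $\psi(a\,\cdot)$ multiplies both sides by $|a|^{-\dim N}$. So we may assume that $F'=F$ and that $\psi$ has order $0$.

Write $T=E^\times$, where $E=F$ for $\SL_2$, and $E/F$ is quadratic with character $\omega$ for $\SU_3$. Put $\psi_E=\psi\circ\Tr_{E/F}$. Then
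$$\mu^\vee(\chi)=\gamma(0,\chi,\psi_E)\gamma(0,\chi^{-1},\bar\psi_E)\cdot
\begin{cases}1&\text{for }\SL_2,\\ \gamma(0,\omega\chi|_{F^\times},\psi)\gamma(0,\omega\chi^{-1}|_{F^\times},\bar\psi)&\text{for }\SU_3.\end{cases}$$
The function $\mu$ is a product of two local coefficients. These are computed in \cite[\S3]{KS} and \cite[\S2.7]{AGIKMS} in characteristic zero, and in \cite[\S1]{Lo} in positive characteristic. The result is $\mu=c\,\mu^\vee$, where $c>0$ depends on the Haar measures but not on $\chi$. We check that $c=1$ for our measures, by taking $\chi=|\cdot|_E^s$ with $s\to0$.

Let $w$ be a Chevalley representative of the reflection, and let $y\in E$ be the upper right entry of $n\in N$. For $f\in I_P^G(\chi)$ and $n$ outside a compact set, $f(w^{-1}n)=|y|_E^{-1-s}f(1)$. So, up to terms holomorphic at $0$, the intertwining operator is the scalar
$$I(s)=\int_{|y|_E\geq1}|y|_E^{-1-s}\,dn,$$
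and $\mu(\chi)^{-1}\sim I(s)I(-s)$. For the self-dual measure on $E$, summing a geometric series gives
$$\int_{|y|_E\geq1}|y|_E^{-1-s}\,dy\sim\gamma(s,1,\psi_E)^{-1}.$$
This settles $\SL_2$.

For $\SU_3$ we have $N=\{(x,y)\in E^2:\Tr y+\Nm x=0\}$, with Chevalley form $dx\wedge d\bar x\wedge dy$. So $dn$ is the quotient of the self-dual measure on $E^2$ by that on $F$. Integrating over $x$ first, we obtain
$$I(s)=\frac{\vol(E^1)}2\int_{|y|_E\geq1}\bigl(1+\omega(-\Tr y)\bigr)\,|y|_E^{-1-s}\,dy,$$
where $E^1$ is the norm one torus. Let $I_\omega(s)$ be the term with $\omega$. Substituting $ay$ for $y$, where $a\in F^\times$ and $\omega(a)=-1$, shows that $(1+|a|_E^{-s})I_\omega(s)$ is entire. So $I_\omega$ is holomorphic at $0$. By Lemma \ref{Tori}, $\vol(E^1)/2=|\gamma(0,\omega,\psi)|^{-1}$. Therefore $I(s)I(-s)\sim\mu^\vee(\chi)^{-1}$, and $c=1$.
\end{proof}

\section{Formal degree conjecture for Bernstein blocks}\label{FDSec}

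We now combine the previous sections into one formula, which we use twice. For unipotent representations the formal degrees are known, and the formula proves the residue identity. For a general block, the residue identity then gives the formal degrees.

Suppose that $\fs$ has a correspondence of Hecke type, that $M\neq G$, and that $\sG^\circ$ is semisimple. We use the inner product given by a $W_F$-invariant and $G^\vee$-invariant form on $\fg^\vee$. Put
$$C_\fs=c_\fs\,\fdeg(\sigma)/\HII(\sigma),$$
which does not change under unitary unramified twists of $\sigma$. By the definition of $u$,
$$\fdeg(\sigma)\,\zeta_0^n\,\mu(\sigma\chi_\nu)=C_\fs\,\frac{g_v\dim\varrho}{|S^\sharp_{\varphi_\sigma}|}\,u(\nu)\,\Phi(\nu).$$
So Proposition \ref{Transfer}(b) becomes
\begin{equation}\label{Master}
\sum_{\pi\in\Rep_\sigma(G)\ \mathrm{discrete}}\fdeg(\pi)\tr(h\mid\cF(\pi))=C_\fs\,\frac{g_v\dim\varrho}{|S^\sharp_{\varphi_\sigma}|}\,\mathcal R(uh).
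\end{equation}
To give a meaning to $uh$, note that $\mathcal R$ and all these traces factor through the quotient of $\HH$ by a high power of the ideal of $\Omega$ in $S^W$. By Lemma \ref{ULemma}, $u$ defines an invertible central element of this quotient.

\subsection{Comparison with unipotent representations}

We use the following known result, only for inner forms of split groups.

\begin{theorem}[\cite{So2,FOS}]\label{Unipotent}
Let $\mathcal G'$ be a connected reductive $F$-group that splits over an unramified extension. The correspondence of \cite{So2} is a bijection from the irreducible unipotent representations of $G'$ to the relevant unramified enhanced parameters, compatible with cuspidal supports. Every unipotent discrete series $\pi$ satisfies $\fdeg(\pi)=\HII(\pi)$.
\end{theorem}

\begin{proposition}\label{RIProp}
The residue identity \eqref{RI} holds for every $\sG$ with semisimple identity component and every cuspidal quasi-support with $n\geq1$.
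\end{proposition}

\begin{proof}
By Lemma \ref{Disconnected}, we may assume that $\sG$ is connected and simply connected. Consider the split adjoint $F$-group with dual group $\sG$. Let $G'$ be the inner form which corresponds, under Kottwitz's isomorphism, to the character by which $Z(\sG)$ acts on $\varrho$.

The parameter which is trivial on $W_F$ and equals $\iota_v$ on $\SL_2(\C)$, enhanced by $\varrho$, is bounded, unramified and cuspidal. It is relevant for a Levi subgroup $M'$ of $G'$ with dual group $\sM$ \cite[\S7]{AMS1}. By Theorem \ref{Unipotent}, it belongs to a unitary unipotent supercuspidal representation $\sigma'$ of $M'$. The correspondence for $\fs'=[M',\sigma']_{G'}$ is of Hecke type, and at $\sigma'$ its data are exactly $(\sG,\sM,v,\varrho)$. We may assume that the parabolic subgroup is $\sP$, as all choices are conjugate under $W^\circ$. We use the inner product given by the chosen form on $\fg$.

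Proposition \ref{Constant}(c) and Theorem \ref{Unipotent} for $M'$ give $C_{\fs'}=1$. Here $u>0$ on $\fa$. So by Theorem \ref{Unipotent} for $G'$ and Lemma \ref{ULemma}, the discrete series with module $E_{y,\rho}$ has formal degree
$$\frac{\dim\rho}{|S^\sharp_{\varphi_y}|}\,g_y\,u(\nu),$$
where $\nu$ is any weight of $E_{y,\rho}$. Since $E_y=\bigoplus\rho\otimes E_{y,\rho}$, formula \eqref{Master} for $G'$ reads
$$\sum_y\frac{g_y}{|S^\sharp_{\varphi_y}|}\tr(uh\mid E_y)=\frac{g_v\dim\varrho}{|S^\sharp_{\varphi_{\sigma'}}|}\,\mathcal R(uh).$$
Replacing $h$ by $u^{-1}h$ and applying Lemma \ref{Groups}, we obtain \eqref{RI}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The assertions about $c_\fs$ are Proposition \ref{Constant}. Let $\pi$ be a discrete series in $\fs$, and choose the unitary $\sigma$ so that $\pi\in\Rep_\sigma(G)$. If $M=G$, then $\pi=\sigma$ and $c_\fs=1$. So assume $M\neq G$. By (H3), $\sG^\circ$ is semisimple.

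Choose the $\eta_\nu$ so that both \eqref{Master} and Proposition \ref{RIProp} apply. Together with Lemma \ref{Groups}, they give
$$\sum_{\pi'\in\Rep_\sigma(G)\ \mathrm{discrete}}\fdeg(\pi')\tr(h\mid\cF(\pi'))=C_\fs\sum_{(y,\rho)}\frac{g_y\dim\rho}{|S^\sharp_{\varphi_y}|}\tr(uh\mid E_{y,\rho})$$
for all $h\in\HH$. Write $\cF(\pi)=E_{y,\rho}$ and let $\nu$ be one of its weights. The central element $u$ acts on this module by the scalar $u(\nu)$. Characters of inequivalent irreducible modules are linearly independent, so
$$\fdeg(\pi)=C_\fs\,\frac{\dim\rho}{|S^\sharp_{\varphi_y}|}\,g_y\,u(\nu).$$
Taking absolute values and using Lemma \ref{ULemma} and (H3), we conclude that $\fdeg(\pi)=C_\fs\HII(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Both correspondences are of Hecke type by Example \ref{Examples}, and the assumptions pass to Levi subgroups.

In case (a), we have $c_\fs=1$ by Proposition \ref{RankOne} and $\fdeg(\sigma)=\HII(\sigma)$ by Lemma \ref{Tori}. In case (b), the parameters are trivial on wild inertia, so $c_\fs=1$ by Proposition \ref{Constant}(c). On supercuspidal representations the correspondence of \cite{SX} is Kaletha's, for which $\fdeg(\sigma)=\HII(\sigma)$ is the main theorem of \cite{Oh}. In both cases Theorem \ref{ThmB} gives part (i) of Conjecture \ref{Conj}, for $G$ and for all its Levi subgroups.

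For part (ii), let $\delta$ be a discrete series of $L$ with supercuspidal support $(M,\sigma\chi_\nu)$, and let $Q=LU$ be a parabolic subgroup. The intertwining operators for $\delta$ are restrictions of those for its supercuspidal support \cite[\S IV.1]{Wal}. Hence, as rational functions of an unramified character $\chi$ of $L$,
$$\mu(\delta\chi)=\prod_{\alpha\in\Sigma(P),\ \alpha\text{ not in }L}\mu_\alpha(\sigma\chi_\nu\chi).$$
We have $\mu=\mu^\vee$ on the twists of $\sigma$, both in $G$ and in $L$. So the product equals
$$\gamma(0,\mathfrak u^\vee\circ\varphi_{\sigma\chi_\nu\chi},\psi)\,\gamma(0,\bar{\mathfrak u}^\vee\circ\varphi_{\sigma\chi_\nu\chi},\bar\psi).$$
By \eqref{Weights} and \eqref{Infinitesimal}, we may replace $\varphi_{\sigma\chi_\nu\chi}$ by $\varphi_{\delta\chi}$. At $\chi=1$ this parameter is bounded, so the two factors are complex conjugates. Using part (i) for $L$, we find that the Plancherel density is
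$$\fdeg(\delta)\,\mu(\delta)=\HII(\delta)\,|\gamma(0,(\fg^\vee/\mathfrak l^\vee)\circ\varphi_\delta,\psi)|.\qedhere$$
\end{proof}

\end{document}
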